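# A short proof of the higher Capelli theorem for shifted Schur functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Okounkov and Olshanski proved that the central elements of $\mathcal U(\mathfrak{gl}(n))$ attached to the shifted Schur polynomials act on matrix space as the higher Capelli operators. We prove this by applying both operators to $e^{\operatorname{tr}XY'}$. The comparison reduces to the Taylor expansion of $z^re^z$, taken in each row of a determinant. No duality between two groups and no interpolation theorem is needed. We also give brief proofs of the other results which they list as principal.

## Contents

Introduction

1. Multiplication by $e^{p_1}$
2. Proof of the Main Theorem
3. Skew diagrams and vanishing properties
4. Binomial formula and coherence
5. Tableaux, generating series, and Jacobi–Trudi formulas
6. Concluding remarks

References

## Introduction

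### 1. Shifted Schur polynomials and quantum immanants

Fix $n$, and write $(x\downarrow r)=x(x-1)\cdots(x-r+1)$. For an $n$-tuple $x$ put $\bar x_i=x_i+n-i$. For a partition $\mu$ of length $\ell(\mu)\le n$ consider the $n\times n$ determinants
$$
A_\mu(z)=\det\big[z_i^{\bar\mu_j}\big],\qquad A^*_\mu(x)=\det\big[(\bar x_i\downarrow\bar\mu_j)\big].
$$
The ordinary and the shifted Schur polynomials are
$$
s_\mu=A_\mu/A_\varnothing,\qquad s^*_\mu=A^*_\mu/A^*_\varnothing. \tag{0.1}
$$
The denominators are the Vandermonde products in the $z_i$ and in the $\bar x_i$.

Let $(\pi_\lambda,V_\lambda)$ be the irreducible $GL(n)$-module with highest weight $\lambda$. The *quantum immanant* $\mathbb S_{\mu|n}$ is defined as the central element of $\mathcal U(\mathfrak{gl}(n))$ that acts in every $V_\lambda$ by the scalar $s^*_\mu(\lambda)$. The Harish-Chandra isomorphism guarantees that this definition makes sense, and plays no other part below.

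### 2. Higher Capelli operators

Let $X=[x_{ij}]$ be an $n\times m$ matrix of variables and $\partial_{ij}=\partial/\partial x_{ij}$. The algebras $\mathcal U(\mathfrak{gl}(n))$ and $\mathcal U(\mathfrak{gl}(m))$ act on $\mathbb C[X]$ by
$$
L(E_{pq})=\sum_j x_{pj}\partial_{qj},\qquad R(E_{pq})=\sum_i x_{ip}\partial_{iq}. \tag{0.2}
$$
For $\mu\vdash k$, let $\chi^\mu$ be the corresponding irreducible character of the symmetric group $S(k)$. The *higher Capelli operator* is
$$
\Delta_\mu=\frac1{k!}\sum_{w\in S(k)}\chi^\mu(w)\sum_{i_1,\dots,i_k=1}^n\ \sum_{j_1,\dots,j_k=1}^m
x_{i_1j_1}\cdots x_{i_kj_k}\,\partial_{i_{w(1)}j_1}\cdots\partial_{i_{w(k)}j_k}. \tag{0.3}
$$

### 3. Main result

The paper [OO] lists eight principal results. We take as its main theorem the one which identifies the distinguished basis of the center with explicit operators. This is result III there (Theorem 6.7 and Corollary 6.8).

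**Main Theorem** [OO]. *For all $n,m$ and every partition $\mu$ with $\ell(\mu)\le\min(n,m)$,*
$$
L(\mathbb S_{\mu|n})=R(\mathbb S_{\mu|m})=\Delta_\mu. \tag{0.4}
$$
*In particular, $\Delta_\mu$ has the eigenvalue $s^*_\mu(\lambda)$ on each component $V_{\lambda|n}\otimes V_{\lambda|m}$ of $\mathbb C[X]$.*

The whole proof is contained in sections 1 and 2. It uses two classical character formulas, which connect the objects $V_\lambda$ and $\chi^\mu$ in the statement with Schur polynomials (see [M1], Ch. I, Appendix A and §7). For a square matrix $Z$, let $S_\lambda(Z)$ denote $s_\lambda$ evaluated at the eigenvalues of $Z$.

- *Weyl's formula.* For a partition $\lambda$, the representation $\pi_\lambda$ extends to a multiplicative polynomial map on all $n\times n$ matrices, and $\operatorname{tr}\pi_\lambda(Z)=S_\lambda(Z)$.
- *Frobenius' formula.* For $\mu\vdash k$,
$$
S_\mu(Z)=\frac1{k!}\sum_{w\in S(k)}\chi^\mu(w)\prod_{\text{cycles }c\text{ of }w}\operatorname{tr}Z^{|c|}. \tag{0.5}
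$$

Sections 3–5 treat the other seven results of [OO]. They are not used for the Main Theorem, and we claim no new ideas in them.

### 4. Earlier proofs

The proof in [OO] starts from $\Delta_\mu$. It establishes invariance, decomposes $\mathbb C[X]$ without multiplicities, and uses the double commutant theorem to see that the eigenvalue is shifted symmetric. It then bounds the degree of the eigenvalue, computes it for $|\lambda|\le|\mu|$ by Schur–Weyl duality, and concludes by the Characterization Theorem.

A second route goes through Okounkov's explicit formula for a central element mapping to $\Delta_\mu$ ([Ok1], [Ok2], [N]). That formula has short proofs by Jucys–Murphy elements, due to Molev [Mo] and Zaitsev [Z]. It leaves the eigenvalue to be identified, which in [Ok2] is again done by the Characterization Theorem.

We start instead from $\mathbb S_{\mu|n}$, whose eigenvalues are known by definition, and compute its symbol. Nothing has to be known in advance about $\Delta_\mu$, not even its invariance, and the space $\mathbb C[X]$ is never decomposed.

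### 5. Notes

Lemma 1.1 is not new. It is a form of [OO, Theorem 8.1], and its proof is a shortened version of a calculation of Macdonald reported in [OO, §§8, 15]. The use of $e^{p_1}$ is credited there to Kerov. Section 15 of [OO] also relates that calculation to the Capelli identities, by way of Schur–Weyl duality and the work [KO].

The closest argument known to us belongs to the theory of multiplicity-free actions. There Yan's Pieri formula relates multiplication by an exponential to eigenvalues of invariant operators (see Benson–Ratcliff [BR]). That theory rests on the multiplicity-free decomposition and its Fock space kernels. Knop [K, Appendix B.2] applies the Capelli operators with $\mu=(1^k)$ to powers of the trace, taking their eigenvalues from [OO]. Normally ordered operators acting on $e^{p_1}$ also occur in [MMN].

Our contribution is the direct passage from Lemma 1.1 to (0.4) in section 2, which we have not found in the literature.

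## 1. Multiplication by $e^{p_1}$

In this section and the next, sums over $\lambda$ run over partitions of length at most $n$. Put $p_1=z_1+\dots+z_n$ and $\bar\lambda!=\prod_i\bar\lambda_i!$. Define numbers $\gamma_\lambda$ by the expansion of formal series
$$
e^{p_1}=\sum_\lambda\gamma_\lambda s_\lambda. \tag{1.1}
$$

**Lemma 1.1.** *If $\ell(\mu)\le n$, then*
$$
s_\mu\,e^{p_1}=\sum_\lambda s^*_\mu(\lambda)\,\gamma_\lambda s_\lambda. \tag{1.2}
$$

*Proof.* By (0.1), the coefficient of $s_\lambda$ in a symmetric series $F$ equals the coefficient of $z_1^{\bar\lambda_1}\cdots z_n^{\bar\lambda_n}$ in $A_\varnothing F$. For $F=s_\mu e^{p_1}$ we have
$$
A_\varnothing F=\det\big[z_i^{\bar\mu_j}e^{z_i}\big],\qquad\text{and}\qquad z^re^z=\sum_{l\ge0}(l\downarrow r)\frac{z^l}{l!}.
$$
The $i$-th row involves only $z_i$, so the coefficient can be extracted row by row. It equals $A^*_\mu(\lambda)/\bar\lambda!$. The case $\mu=\varnothing$ gives $\gamma_\lambda=A^*_\varnothing(\lambda)/\bar\lambda!$, and $A^*_\mu=s^*_\mu A^*_\varnothing$. ∎

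## 2. Proof of the Main Theorem

Let $Y=[y_{ij}]$ be a second $n\times m$ matrix, and let a prime denote transposition. All operators act in the variables $X$. The formal series
$$
e^{\operatorname{tr}XY'}=\exp\sum_{i,j}x_{ij}y_{ij}
$$
is a generating series for the monomials in $X$. Hence two differential operators that agree on it are equal.

**Lemma 2.1.** $\Delta_\mu\,e^{\operatorname{tr}XY'}=S_\mu(XY')\,e^{\operatorname{tr}XY'}$.

*Proof.* On the exponential, $\partial_{ij}$ acts as multiplication by $y_{ij}$. Put $Z=XY'$. In (0.3), summation over the $j$'s gives $\prod_a Z_{i_ai_{w(a)}}$. Summation over the $i$'s then gives one factor $\operatorname{tr}Z^{|c|}$ for each cycle $c$ of $w$. Now apply (0.5). ∎

**Lemma 2.2.** $L(\mathbb S_{\mu|n})\,S_\lambda(XY')=s^*_\mu(\lambda)\,S_\lambda(XY')$.

*Proof.* For $B\in\operatorname{End}V_\lambda$ put $F_B(X)=\operatorname{tr}\big(\pi_\lambda(YX')B\big)$. By Weyl's formula, $F_1(X)=S_\lambda(YX')=S_\lambda(XY')$.

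By (0.2), for $\xi\in\mathfrak{gl}(n)$ the operator $L(\xi)$ is the derivative at $t=0$ of the substitution $X\mapsto e^{t\xi'}X$. This substitution turns $YX'$ into $YX'e^{t\xi}$, so $L(\xi)F_B=F_{\xi B}$. By iteration, $L(C)F_B=F_{CB}$ for every $C\in\mathcal U(\mathfrak{gl}(n))$. Take $B=1$ and $C=\mathbb S_{\mu|n}$, which acts in $V_\lambda$ as $s^*_\mu(\lambda)$. ∎

*Proof of the Main Theorem.* Evaluate (1.1) and (1.2) at the eigenvalues of $XY'$. This is legitimate for formal series, since $S_\lambda(XY')$ is homogeneous of degree $|\lambda|$ in $X$. We obtain
$$
\begin{aligned}
L(\mathbb S_{\mu|n})\,e^{\operatorname{tr}XY'}
&=\sum_\lambda\gamma_\lambda\,L(\mathbb S_{\mu|n})\,S_\lambda(XY')&&\text{by (1.1)}\\
&=\sum_\lambda\gamma_\lambda\,s^*_\mu(\lambda)\,S_\lambda(XY')&&\text{by Lemma 2.2}\\
&=S_\mu(XY')\,e^{\operatorname{tr}XY'}&&\text{by (1.2)}\\
&=\Delta_\mu\,e^{\operatorname{tr}XY'}&&\text{by Lemma 2.1.}
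\end{aligned}
$$
Therefore $L(\mathbb S_{\mu|n})=\Delta_\mu$.

The action $R$ is the action $L$ for the matrix $X'$. So the same computation shows that $R(\mathbb S_{\mu|m})$ multiplies $e^{\operatorname{tr}X'Y}=e^{\operatorname{tr}XY'}$ by $S_\mu(X'Y)$. Since $\operatorname{tr}(X'Y)^r=\operatorname{tr}(XY')^r$ for all $r\ge1$, formula (0.5) gives $S_\mu(X'Y)=S_\mu(XY')$. Hence $R(\mathbb S_{\mu|m})=\Delta_\mu$ as well.

Finally, $\mathbb S_{\mu|n}$ acts by $s^*_\mu(\lambda)$ on every copy of $V_\lambda$, which gives the claim about eigenvalues. ∎

## 3. Skew diagrams and vanishing properties

Results II and IV of [OO] also follow from Lemma 1.1. Let $\dim\lambda/\mu$ be the number of standard tableaux of shape $\lambda/\mu$, taken to be $0$ if $\mu\not\subset\lambda$.

**Theorem 3.1.** *Let $\mu\vdash k$ and $\lambda\vdash l$ have length at most $n$. If $l<k$, then $s^*_\mu(\lambda)=0$. If $l\ge k$, then*
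$$
\frac{\dim\lambda/\mu}{\dim\lambda}=\frac{s^*_\mu(\lambda)}{(l\downarrow k)}. \tag{3.1}
$$

*Proof.* By Pieri's rule, multiplication of a Schur polynomial by $p_1$ adds one box in all possible ways. So the coefficient of $s_\lambda$ in $s_\mu e^{p_1}$ is $\dim(\lambda/\mu)/(l-k)!$ for $l\ge k$, and $0$ for $l<k$. In particular $\gamma_\lambda=\dim\lambda/l!$. Compare with (1.2). ∎

A polynomial is *shifted symmetric* if it is symmetric in the $\bar x_i$. In $n$ variables we set $s^*_\mu=0$ when $\ell(\mu)>n$. For partitions, a prime denotes conjugation.

**Corollary 3.2.**

1. *$s^*_\mu(\lambda)=0$ unless $\mu\subset\lambda$, and $s^*_\mu(\mu)=|\mu|!/\dim\mu$.*
2. *$s^*_\mu(x_1,\dots,x_n,0)=s^*_\mu(x_1,\dots,x_n)$.*
3. *$s^*_{\mu'}(\lambda')=s^*_\mu(\lambda)$.*
4. *A shifted symmetric polynomial of degree at most $k$ is determined by its values at partitions of size at most $k$. Thus, up to a scalar, $s^*_\mu$ is the only one of degree at most $|\mu|$ that vanishes at all $\lambda\ne\mu$ with $|\lambda|\le|\mu|$.*

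*Proof.* Claims 1 and 3 are read off from Theorem 3.1. That theorem also gives claim 2 at partitions, and these are Zariski dense.

The highest term of $s^*_\nu$ is $s_\nu$. So the $s^*_\nu$ with $|\nu|\le k$ and $\ell(\nu)\le n$ form a basis of the space in claim 4. By claim 1, the matrix $[s^*_\nu(\lambda)]$ is triangular with nonzero diagonal. ∎

By claim 2, $s^*_\mu$ is defined in infinitely many variables. Claim 4 holds there too, since it holds for every $n$.

## 4. Binomial formula and coherence

We turn to results I and VI. Here $\lambda$ is any dominant weight in $\mathbb Z^n$. The character of $V_\lambda$ is $gl(n)_\lambda=A_\lambda/A_\varnothing$, by Weyl's formula. Put
$$
(n\uparrow\mu)=\prod_i\frac{(\mu_i+n-i)!}{(n-i)!}.
$$
The first proof below is the argument of Lascoux [M1, I.3, Example 10]. The second follows [OO, §10].

**Theorem 4.1.**
$$
\frac{gl(n)_\lambda(1+x_1,\dots,1+x_n)}{\dim V_\lambda}=\sum_{\ell(\mu)\le n}\frac{s^*_\mu(\lambda)\,s_\mu(x)}{(n\uparrow\mu)}. \tag{4.1}
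$$

*Proof.* We have $A_\varnothing(1+x)=A_\varnothing(x)$. So the coefficient of $s_\mu(x)$ in $gl(n)_\lambda(1+x)$ is that of $x_1^{\bar\mu_1}\cdots x_n^{\bar\mu_n}$ in $\det[(1+x_i)^{\bar\lambda_j}]$. Extracted row by row, it equals $A^*_\mu(\lambda)/\bar\mu!$. For $\mu=\varnothing$ it is the constant term $\dim V_\lambda$. Divide the two expressions. ∎

For $N>n$, let $\operatorname{Avr}$ denote averaging over the adjoint action of the unitary group $U(N)$. This is the equivariant projection of $\mathcal U(\mathfrak{gl}(N))$ onto its center.

**Theorem 4.2.** *If $\ell(\mu)\le n<N$, then*
$$
\operatorname{Avr}\,\mathbb S_{\mu|n}=\frac{(n\uparrow\mu)}{(N\uparrow\mu)}\,\mathbb S_{\mu|N}.
$$

*Proof.* By (4.1) and linearity, for any finite-dimensional $GL(n)$-module $V$ the coefficient of $s_\mu(x)$ in its character at $1+x$ is $\operatorname{tr}_V\mathbb S_{\mu|n}/(n\uparrow\mu)$. Apply this to a $GL(N)$-module $V$ and to its restriction to $GL(n)$. Setting $x_{n+1}=\dots=x_N=0$ gives
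$$
\frac{\operatorname{tr}_V\mathbb S_{\mu|n}}{(n\uparrow\mu)}=\frac{\operatorname{tr}_V\mathbb S_{\mu|N}}{(N\uparrow\mu)}.
$$
Averaging preserves traces, and these traces determine a central element. ∎

## 5. Tableaux, generating series, and Jacobi–Trudi formulas

Results V, VII and VIII come from manipulating the determinant $A^*_\mu$, in the manner of Chen–Louck [CL] and Macdonald [M2]. Write $y_i=\bar x_i$, and let $c(\alpha)=j-i$ be the content of the box $\alpha=(i,j)$.

**Theorem 5.1.** *We have*
$$
s^*_\mu(x_1,\dots,x_n)=\sum_T\prod_{\alpha\in\mu}\big(x_{T(\alpha)}-c(\alpha)\big),
$$
*where $T$ runs over fillings of $\mu$ by $1,\dots,n$ that decrease weakly along rows and strictly down columns.*

*Proof.* We may assume $\ell(\mu)\le n$. Put $g_r(t)=(t\downarrow r)/(y_1\downarrow r)$. Then $g_r(y_1)=1$ and
$$
g_r(t)-g_{r+1}(t)=(y_1-t)\,\frac{(t\downarrow r)}{(y_1\downarrow r+1)}.
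$$
In $\det[g_{\bar\mu_j}(y_i)]$, subtract column $j$ from column $j+1$ for $j=n-1,\dots,1$. The first row becomes $(1,0,\dots,0)$. The entry in position $(i,j+1)$ telescopes to
$$
(y_1-y_i)\sum_{\nu_j=\mu_{j+1}}^{\mu_j}\frac{(y_i\downarrow\nu_j+n-1-j)}{(y_1\downarrow\nu_j+n-j)}.
$$
Expand by multilinearity, multiply by $\prod_j(y_1\downarrow\bar\mu_j)$, and divide by $A^*_\varnothing(x)$. With $\nu_n=0$,
$$
\prod_{j=1}^n\frac{(y_1\downarrow\mu_j+n-j)}{(y_1\downarrow\nu_j+n-j)}=\prod_{\alpha\in\mu/\nu}(x_1-c(\alpha)).
$$
Therefore
$$
s^*_\mu(x_1,\dots,x_n)=\sum_{\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n}s^*_\nu(x_2,\dots,x_n)\prod_{\alpha\in\mu/\nu}(x_1-c(\alpha)).
$$
The theorem follows by induction on $n$. ∎

Next put
$$
H^*(u)=\prod_i\frac{u+i}{u+i-x_i},\qquad E^*(u)=\prod_i\frac{u-i+1+x_i}{u-i+1}.
$$
Define $h^{(j)}_r$ and $e^{(j)}_r$ by the expansions at $u=\infty$
$$
H^*(u-j)=\sum_{r\ge0}\frac{h^{(j)}_r}{(u\downarrow r)},\qquad E^*(u-j)=\sum_{r\ge0}\frac{e^{(j)}_r}{(u\downarrow r)},
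$$
and set them equal to $0$ for $r<0$.

**Theorem 5.2.** *We have $h^{(0)}_r=s^*_{(r)}$ and $e^{(0)}_r=s^*_{(1^r)}$. For $a\ge\ell(\mu)$ and $b\ge\mu_1$,*
$$
s^*_\mu=\det\big[h^{(j-1)}_{\mu_i-i+j}\big]_{i,j=1}^a=\det\big[e^{(j-1)}_{\mu'_i-i+j}\big]_{i,j=1}^b. \tag{5.1}
$$

In the notation of [OO, §13], these entries are $h^{(j)}_r=\phi^jh^*_r$ and $e^{(j)}_r=\phi^{-j}e^*_r$. Indeed, $\phi H^*(u)=H^*(u-1)$ by definition, and $H^*(u)E^*(-u-1)=1$.

*Proof.* Adding a zero variable changes nothing, so let $n\ge a$. The rows with $i>\ell(\mu)$ have $1$ on the diagonal and $0$ to the left of it. So the first determinant does not depend on $a$, and we take $a=n$.

Put $Q(u)=\prod_k(u-y_k)$, so that $H^*(u-n)=(u\downarrow n)/Q(u)$. For $1\le j\le n$ consider the polynomial $P_j(u)=(u\downarrow n)/(u\downarrow n-j+1)$. Replacing $u$ by $u-(n-j+1)$ in the expansion of $H^*(u-j+1)$, we get
$$
\frac{P_j(u)}{Q(u)}=\sum_{r\ge0}\frac{h^{(j-1)}_r}{(u\downarrow n-j+1+r)}.
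$$
Multiply by $(u\downarrow\bar\mu_i)$ and take the coefficient of $u^{-1}$. For $p,q\ge0$ this coefficient in $(u\downarrow q)/(u\downarrow p+1)$ is $\delta_{pq}$. On the left it is the sum of the residues. Thus, for distinct $y_k$,
$$
h^{(j-1)}_{\mu_i-i+j}=\sum_{k=1}^n(y_k\downarrow\bar\mu_i)\,\frac{P_j(y_k)}{Q'(y_k)}.
$$
So the first determinant in (5.1) is $A^*_\mu(x)$ times a factor independent of $\mu$. It equals $1$ for $\mu=\varnothing$, hence it equals $s^*_\mu$ in general. Taking $\mu=(r)$ gives $h^{(0)}_r=s^*_{(r)}$.

For a partition $\lambda$, consider $\prod_{\alpha\in\lambda}\frac{u+c(\alpha)+1}{u+c(\alpha)}$. Along rows it telescopes to $E^*(u)$ at $x=\lambda$, and along columns to $H^*(u)$ at $x=\lambda'$. Hence $e^{(j)}_r(\lambda)=h^{(j)}_r(\lambda')$. The remaining claims follow from Corollary 3.2(3) and the Zariski density of partitions. ∎

## 6. Concluding remarks

### 1. Where the determinant comes from

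Lemma 2.2 holds for any central element $C$, with its eigenvalue $f_C(\lambda)$ in place of $s^*_\mu(\lambda)$. So the symbol of $L(C)$ is
$$
e^{-p_1}\sum_\lambda f_C(\lambda)\gamma_\lambda s_\lambda,
$$
evaluated at the eigenvalues of $XY'$. Requiring this series to be $s_\mu$ leads, by the calculation of Lemma 1.1, to $f_C=A^*_\mu/A^*_\varnothing$. The argument therefore produces the definition (0.1), which need not be guessed beforehand.

### 2. The explicit formula for quantum immanants

The expression of $\mathbb S_{\mu|n}$ in the generators $E_{pq}$ is a theorem of [Ok1], only quoted in [OO], and we have not reproved it. Molev [Mo] shows that $L$ maps that expression to $\Delta_\mu$. Since $L$ is injective for $m\ge n$, the Main Theorem then identifies the expression with $\mathbb S_{\mu|n}$, without the Characterization Theorem.
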